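\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\bn}{\overline\nabla}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp global in time Sobolev regularity for first order Mean Field Games}
\author{Claude}
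\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study first order Mean Field Game systems on the torus with a Hamiltonian of growth $r>1$ and a local coupling of growth $q-1>0$. Both depend on the space variable and obey the usual two-sided structure conditions. For a positive Lipschitz initial density and a final cost in $W^{2,\infty}$, we prove that $m^{q/2}\in H^1((0,T)\times\T^d)$ whenever $r\ge 4/3$. Graber and M\'esz\'aros had bounded the time derivative in $L^1$, for $r=2$. The threshold $4/3$ is exact. Below it, the estimate holds for final costs of class $C^\beta$ if $\beta>3r/(3r-2)$ and can fail if $\beta<3r/(3r-2)$. On the way we show, for all $r$, $q$ and $d$, that the value function is Lipschitz continuous and the density is bounded, without excluding vacuum.
\end{abstract}
\maketitle

\section{Introduction}

Mean Field Games (MFG), introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describe equilibria among a continuum of small rational agents. Suppose that the agents move deterministically on the torus $\T^d$ and pay a running cost determined by the density of the population at their own position. Then their value function $\phi$ and their density $m$ solve
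\begin{equation}\label{mfg}
\left\{\begin{array}{ll}
-\partial_t\phi+H(x,\nabla\phi)=f(x,m) & \text{in }Q:=(0,T)\times\T^d,\\[3pt]
\partial_tm-\dv(mH_\xi(x,\nabla\phi))=0 & \text{in }Q,\\[3pt]
m(0,\cdot)=m_0,\quad \phi(T,\cdot)=\phi_T & \text{in }\T^d.
\end{array}\right.
\end{equation}
The model data are $H=c_2(x)|\xi|^r+V(x)$ and $f=c_1(x)m^{q-1}$ with $r,q>1$. Weak solutions were constructed by convex duality in \cite{Car,CG,CGPT}. Their regularity is delicate, because the system degenerates where $m=0$ and, if $r\neq2$, also where $\nabla\phi=0$.

One line of work derives Sobolev estimates from the duality. For $H=|\xi|^2/2$, Prosinski and Santambrogio \cite{PS} showed that $m^{q/2}\in H^1_{\rm loc}((0,T]\times\T^d)$. Graber and M\'esz\'aros \cite[Theorem 1.2]{GM} treated general Hamiltonians and reached $t=0$. For $m_0>0$ and $m_0,\phi_T\in W^{2,\infty}$ they bounded $\nabla m^{q/2}$ and $m^{1/2}\nabla (j(\nabla\phi))$ in $L^2(Q)$, where $j(\xi)=|\xi|^{r/2-1}\xi$ in the model case. In time they obtained $\partial_tm^{q/2}\in L^1(Q)$ for $r=2$, and they explained why their argument does not extend to any other $r$. With Silva and Tonon \cite{GMST}, in a paper on the planning problem, they then obtained $L^2$ bounds on the time derivatives for general $r$, on compact subintervals of $(0,T)$ only.

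A second line of work starts from Lions' observation \cite{Lions} that $\phi$ solves a degenerate elliptic equation in $(t,x)$. Mu\~noz \cite{Mu1,Mu2} obtained classical solutions in the non-degenerate regime, for final costs which increase strictly with the density. For such final costs and $r=2$, he also treated the degenerate regime in \cite{Mu1}, where he proved that $m$ is bounded, and that $\phi$ is Lipschitz if the data do not depend on $x$. Bounds on $m$ for Hamiltonians $H(\xi)$ of quadratic growth are also due to Lavenant and Santambrogio \cite{LS} and to Porretta \cite{Por}. Much finer results are available for $d=1$ and $H=|\xi|^2/2$, see \cite{CMP,Mu3}.

These results leave open whether the full $H^1$ estimate holds on the whole time interval. We answer this question for every $r>1$. The hypotheses (H1)--(H3) are listed in Section \ref{sec:prelim}. They cover the model data, and they require that $m_0$ be positive and Lipschitz and that $\phi_T\in W^{2,\infty}$.

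\begin{theorem}[Proposition \ref{prop:time}, Section \ref{sec:limit}]\label{thm:main}
Assume {\rm (H1)--(H3)}, with any $d\ge1$ and $q,r>1$, and let $(\phi,m)$ be a weak solution of \eqref{mfg}. The following bounds hold with $C$ depending only on the data.
\begin{itemize}
\item[(i)] If $r\ge4/3$, then
\begin{equation}\label{main}
\|m^{q/2}\|_{H^1(Q)}+\|m^{1/2}\nabla_{t,x}(j(\nabla\phi))\|_{L^2(Q)}\le C.
\end{equation}
\item[(ii)] If $r<4/3$, then \eqref{main} holds provided that $\phi_T\in C^\beta(\T^d)$ for some $\beta>\beta_r:=\frac{3r}{3r-2}$. In particular, $\phi_T\in C^3$ suffices for every $r$.
\item[(iii)] In all cases the space derivatives in \eqref{main} are bounded in $L^2(Q)$, and
\[
\int_0^{T-s}\!\!\int_{\T^d}|\partial_tm^{q/2}|^2+m|\partial_t(j(\nabla\phi))|^2\le Cs^{-1/2}\qquad\text{for }0<s<T.
\]
Consequently $\partial_tm^{q/2}\in L^p(Q)$ for all $p<4/3$.
\end{itemize}
\end{theorem}

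For $r<4/3$ one has $2<\beta_r<3$, and we write $C^\beta=C^{2,\beta-2}$ when $2\le\beta<3$. Neither the threshold in (i) nor the exponent in (ii) can be lowered.

\begin{theorem}[Section \ref{sec:sharp}]\label{thm:sharp}
Let $1<r<4/3$, $q>1$, $d\ge1$, $H=|\xi|^r/r$, $f=m^{q-1}$ and $m_0=1$. For each $\beta\in[2,\beta_r)$ there is $\phi_T\in C^\beta(\T^d)$ for which $\partial_tm^{q/2}\notin L^2(Q)$.
\end{theorem}

The proof of Theorem \ref{thm:main} goes through the following bound. To our knowledge it is new for general $x$-dependent data, even when $r=2$.

\begin{theorem}[Proposition \ref{prop:lip}, Section \ref{sec:limit}]\label{thm:lip}
Under {\rm (H1)--(H3)}, system \eqref{mfg} has a weak solution with $\|\phi\|_{W^{1,\infty}(Q)}+\|m\|_{L^\infty(Q)}\le C$.
\end{theorem}

Hypotheses (H1) and (H2) include upper bounds on $H_{\xi\xi}$, $H_{x\xi}$ and $f_m$. The first two are also assumed for the time estimate in \cite{GM}, but the third is not. For $r=2$ we can do without it.

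\begin{theorem}[Section \ref{sec:rough}]\label{thm:rough}
Let $r=2$ and assume {\rm (H1)}, {\rm (H2$'$)} and {\rm (H3)}. Then $\|m^{q/2}\|_{H^1(Q)}\le C$. In particular, for couplings bounded from below, \cite[Theorem 1.2(iii)]{GM} holds with $L^2$ in place of $L^1$ under its own hypotheses.
\end{theorem}

Let us describe the method. As in \cite{Lions,Mu1,Por}, we add a small logarithm to $f$ and estimate smooth solutions. A weighted form of the space estimate of \cite{GM} bounds all the moments $\iint m|\nabla\phi|^k$. Here we adapt the way Ladyzhenskaya and Ural'tseva \cite{LU} treat bounded solutions of elliptic equations. The moments give no information where $m$ is small. However, Mu\~noz \cite{Mu1} noticed that the maximum principle for $\partial_t\phi$ bounds $m$ from below wherever $H(x,\nabla\phi)$ is close to its maximum $N$. On this set the ellipticity constants are powers of $N$, while the moments make its measure smaller than any negative power of $N$. A truncation argument of De Giorgi--Stampacchia type then bounds $N$.

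For $r\ge2$ the time estimate now follows from the equations. For $r<2$ we differentiate the system in time, which leaves one boundary term at each end of $[0,T]$. The term at $t=T$ is controlled by extending the final velocity into a layer of variable depth $|\nabla\phi_T(x)|^r$, and this is where $4/3$ appears.

We do not decide the endpoint $\beta=\beta_r$ for $r<4/3$, and we do not claim that the exponents in Theorem \ref{thm:main}(iii) are optimal.

The paper is organized as follows. Section \ref{sec:prelim} contains the hypotheses and the basic identities. The Lipschitz estimate is proved in Section \ref{sec:lip}, the Sobolev estimates in Section \ref{sec:sob}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminary results and the elliptic formulation}\label{sec:prelim}

Fix $r,q>1$, $\Lambda\ge1$ and $\mu,\nu\in[0,1]$, and set
\[
\br\xi=(\mu^2+|\xi|^2)^{1/2},\qquad j(\xi)=\br\xi^{r/2-1}\xi .
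\]
The main case is $\mu=\nu=0$. Unless stated otherwise, the constants $c,C>0$ depend only on $d,T,r,q,\Lambda$, and on the order $k$ of a moment when there is one. They never depend on $\mu$ or $\nu$.

\medskip
\noindent{\bf Standing assumptions.}
\begin{enumerate}
\item[(H1)] (Hamiltonian) $H\in C^1\cap W^{2,1}_{\rm loc}(\T^d\times\R^d)$, and a.e.
\begin{gather*}
\Lambda^{-1}\br\xi^{r-2}I\le H_{\xi\xi}\le\Lambda\br\xi^{r-2}I,\qquad |H|+|H_x|+|H_{xx}|\le\Lambda(1+|\xi|)^r,\\
|H_\xi|+|H_{x\xi}|\le\Lambda(1+|\xi|)^{r-1},\qquad |H_{x\xi}|^2\le\Lambda\br\xi^{r-2}(1+|\xi|)^r.
\end{gather*}
\item[(H2)] (Coupling) $f$ is locally Lipschitz on $\T^d\times(0,\infty)$, $|f(x,1)|\le\Lambda$, and a.e.
\[
|f_x|\le\Lambda m^{q-1},\qquad \Lambda^{-1}(\nu+m^{q-1})\le mf_m\le\Lambda(\nu+m^{q-1}).
\]
\item[(H3)] (Initial and final data) $m_0$ is a probability density, $m_0\ge\Lambda^{-1}$, $\|m_0\|_{W^{1,\infty}}\le\Lambda$ and $\|\phi_T\|_{W^{2,\infty}}\le\Lambda$.
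\end{enumerate}
Several arguments use only the following consequence of (H2).
\begin{enumerate}
\item[(H2$'$)] $f$ is continuous on $\T^d\times(0,\infty)$ and $|f(x,1)|\le\Lambda$. In the sense of distributions $|f_x|\le\Lambda m^{q-1}$ and $f_m\ge\Lambda^{-1}m^{q-2}$. Moreover
\[
P(x,m):=\int_0^m\big(f(x,m)-f(x,s)\big)\dd s\le\Lambda(m+m^q).
\]
\end{enumerate}

\begin{remark}
The model data satisfy (H1) and (H2) with $\mu=\nu=0$ if $c_1,c_2>0$, $c_1\in W^{1,\infty}$ and $c_2,V\in W^{2,\infty}$. For $r=2$, (H1) amounts to the hypotheses (H1), (H8) with $j_1(\xi)=\xi$, (H9) and (H10) of \cite{GM}. A coupling which satisfies (H2) and (H7) of \cite{GM} and is bounded from below satisfies (H2$'$).
\end{remark}

Put $L=\xi\cdot H_\xi-H$. Taylor's formula and (H1) give $H,L\ge c|\xi|^r-C$. Under (H2$'$) we have $f(x,2m)-f(x,m)\le P(x,2m)/m\le C(1+m^{q-1})$, and hence
\begin{equation}\label{fgrowth}
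c\,m^{q-1}-C-C\log_+(1/m)\le f(x,m)\le C(1+m^{q-1}).
\end{equation}

\subsection{Weak solutions}
We use the notion of \cite[Section 2.2]{GM}. A weak solution is a pair $(\phi,m)\in BV(Q)\times L^q(Q)$ with $m\geq 0$, $\nabla\phi\in L^r$ and $mf$, $mL$, $mH_\xi\in L^1$, with the following properties. The continuity equation with $m(0)=m_0$ and the inequality $-\partial_t\phi+H\le f$ hold in distributions, $\phi(T)\le\phi_T$ in the sense of traces, and
\begin{equation}\label{ibp}
\iint_Q m(L+f)=\int_{\T^d}\phi(0)m_0-\int_{\T^d}\phi_T\,m(T).
\end{equation}
Let $F(x,m)=\int_0^mf(x,s)\dd s$. On pairs with $\partial_tm+\dv w=0$ and $m(0)=m_0$, define
\[
\cB(m,w)=\iint_Q mH^*(x,-w/m)+F(x,m)+\int_{\T^d}\phi_T\,m(T).
\]

\begin{theorem}[\cite{CG,CGPT}, see {\cite[Section 2.2]{GM}}]\label{thm:known}
Under {\rm (H1), (H2$'$), (H3)} a weak solution exists. For any weak solution, $(m,-mH_\xi(\cdot,\nabla\phi))$ is the unique minimizer of $\cB$. Two weak solutions have the same $m$, and their value functions agree a.e.\ on $\{m>0\}$.
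\end{theorem}

Their gradients then agree a.e.\ on $\{m>0\}$ as well, so it suffices to prove our estimates for one weak solution. The derivatives of $j(\nabla\phi)$ in Theorem \ref{thm:main} have the following meaning. Let $\theta_\delta$ be a smooth function equal to $0$ on $[0,\delta/2]$ and to $1$ on $[\delta,\infty)$. We shall prove that $\theta_\delta(m)j(\nabla\phi)\in H^1_{\rm loc}(Q)$. Its gradient defines $\nabla_{t,x}(j(\nabla\phi))$ a.e.\ on $\{m>\delta\}$, consistently in $\delta$.

\subsection{Identities for classical solutions}
We call the data \emph{regular} if they are $C^\infty$ and satisfy (H1)--(H3) with $\mu,\nu>0$. A \emph{classical solution} is a solution in $C^\infty(\overline Q)$, with $m>0$, for regular data. For such a solution we write
\[
\xi=\nabla\phi,\quad v=-H_\xi(x,\xi),\quad\alpha=f(x,m),\quad\omega=\br\xi^{r-2},\quad\dot u=\partial_tu+v\cdot\nabla u,\quad\bn=(\partial_t,\nabla).
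\]
The functions $H,L,P$ and the partial derivatives $H_x,f_m,\dots$ are evaluated along the solution, and $\nabla$, $\partial_t$ act on the resulting composite functions. The symbols $\int$ and $\iint$ denote integrals over $\T^d$ and $Q$. The system gives $\frac{d}{dt}\int mu=\int m\dot u$ and
\begin{equation}\label{dots}
\dot m=-m\dv v,\qquad\dot\phi=-(L+\alpha),\qquad\dot\xi=H_x-\nabla\alpha,\qquad\dot H=v\cdot\nabla\alpha .
\end{equation}
Also $\nabla\alpha=f_x+f_m\nabla m$, and
\begin{equation}\label{P}
\partial_tP=mf_m\partial_tm,\qquad|\nabla P-m\nabla\alpha|=\Big|\int_0^mf_x(x,s)\dd s\Big|\le\Lambda m^q.
\end{equation}

Let $n\in\R^d$ be a unit vector, $\psi=\partial_n\phi$ and $\rho=\partial_nm$. With $H_n=H_x\cdot n$ and $f_n=f_x\cdot n$, differentiation of \eqref{mfg} yields
\begin{equation}\label{lin}
\dot\psi=H_n-f_n-f_m\rho,\qquad\partial_t\rho+\dv(\rho v-mH_{\xi\xi}\nabla\psi-mH_{n\xi})=0.
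\end{equation}
Eliminating $\rho$, we find that for every Lipschitz $\varphi$ with $\varphi(T)=0$,
\begin{equation}\label{weakform}
\iint(A\bn\psi+\mathbf c_n)\cdot\bn\varphi=\int\partial_nm_0\,\varphi(0),
\end{equation}
where
\[
A=\frac{(1,v)\otimes(1,v)}{f_m}+\begin{pmatrix}0&0\\0&mH_{\xi\xi}\end{pmatrix}>0,\qquad\mathbf c_n=\frac{f_n-H_n}{f_m}(1,v)+(0,mH_{n\xi}).
\]
The pair $(\partial_t\phi,\partial_tm)$ satisfies \eqref{lin} without the terms $H_n,f_n,H_{n\xi}$. Hence $\bn\cdot(A\bn\partial_t\phi)=0$, and
\begin{equation}\label{mp}
\partial_t\phi\text{ attains its maximum and its minimum on }\{t=0\}\cup\{t=T\}.
\end{equation}
Finally, let $\cL u=f_m\tr(A\,D^2_{t,x}u)$. Computing $\dot\alpha$ from $\alpha=H-\partial_t\phi$ and from $\alpha=f(x,m)$ gives Lions' equation
\begin{equation}\label{ell}
\cL\phi=(H_x-f_x)\cdot v-mf_m\tr H_{x\xi}.
\end{equation}

\section{A first step: Lipschitz estimates}\label{sec:lip}

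In this section $(\phi,m)$ is a classical solution. In statements marked (H2$'$), the constants depend on $f$ only through the constant in (H2$'$). For $k\ge0$ define
\begin{gather*}
X_k=\iint(1+|\xi|)^k\big(f_m|\nabla m|^2+m\omega|D^2\phi|^2\big),\\
Y_k=\iint(1+|\xi|)^k\big(m(1+|\xi|)^r+m^q\big),\qquad B_k=\int m_0(1+|\xi(0)|)^k.
\end{gather*}
We shall use the following form of Stampacchia's lemma twice.

\begin{lemma}\label{lem:stamp}
Let $z$ be Lipschitz on $\overline Q$ with $z(T)\le k_0$. Suppose that $\iint_{\{z>k\}}|\bn z|\le\Theta|\{z>k\}|$ for all $k\ge k_0$. Then $\max z\le k_0+C\Theta|\{z>k_0\}|^{1/(d+1)}$.
\end{lemma}
\begin{proof}
Let $y(k)=\iint(z-k)_+$. Since $(z-k)_+$ vanishes at $t=T$, the H\"older and $W^{1,1}$-Sobolev inequalities give
\[
y(k)\le C\Theta|\{z>k\}|^{\frac{d+2}{d+1}}=C\Theta(-y'(k))^{\frac{d+2}{d+1}}.
\]
Thus $y^{1/(d+2)}$ decreases at rate at least $c\,\Theta^{-(d+1)/(d+2)}$ until it vanishes. The same inequality at $k_0$ bounds its initial value, and the claim follows.
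\end{proof}

\subsection{Moments and regularity in space}

\begin{lemma}[H2$'$]\label{lem:sup}
We have $\|\phi\|_\infty+Y_0\le C$. Moreover, with $W=1+\max\phi-\phi$ and $G=(1+|\xi|^2)^{k/2}$,
\begin{equation}\label{mom}
B_k+Y_k\le C+C\Big|\iint Wm\dot G\Big|.
\end{equation}
\end{lemma}
\begin{proof}
For $l\ge\Lambda$, the function $t\mapsto\int(m-m_0)(\pm\phi-l)_+$ vanishes at $0$ and at $T$. Integrating its derivative gives
\[
\iint_{\{\pm\phi>l\}}(m-m_0)\alpha+mL+m_0H=0.
\]
By \eqref{fgrowth} and (H3) we have $(m-m_0)\alpha\ge c(|\alpha|+m^q)-C$. So the integrand is at least $c(|\alpha|+|\xi|^r)-C\ge c|\bn\phi|-C$, and Lemma \ref{lem:stamp} bounds $\pm\phi$.

Now $1\le W\le C$ and $\dot W=L+\alpha$, so that
\[
\int m_0WG\Big|_{t=0}+\iint m(L+\alpha)G=\int mWG\Big|_{t=T}-\iint Wm\dot G.
\]
The first term on the right is bounded. Since $mG\log_+(1/m)\le1+mG\log G$, \eqref{fgrowth} gives
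\[
m(L+\alpha)G\ge c\big(m(1+|\xi|)^r+m^q\big)G-C(1+m).
\]
This proves \eqref{mom}, and the case $k=0$ bounds $Y_0$.
\end{proof}

\begin{lemma}[H2$'$]\label{lem:X}
If $k\ge\max\{2,r\}$, then $X_k\le C(1+Y_k+B_{k+1})$.
\end{lemma}
\begin{proof}
Let $\Phi(0)=0$ and $\Phi'(z)=1+|z|^k$. Below, $\Phi$ and its derivatives are evaluated at $\psi=\partial_n\phi$. By \eqref{lin},
\[
\frac{d}{dt}\int\rho\,\Phi+\int\Phi'\,(f_m\rho^2+mH_{\xi\xi}\nabla\psi\cdot\nabla\psi)=\int\Phi'\,(\rho H_n-\rho f_n-mH_{n\xi}\cdot\nabla\psi).
\]
After an integration by parts in the term containing $\rho H_n$, the right-hand side equals
\[
-\int\Phi'\,(\rho f_n+mH_{nn}+2mH_{n\xi}\cdot\nabla\psi)-\int m\,\Phi''\,\partial_n\psi\,H_n.
\]
By Young's inequality this is at most one half of the second integral on the left, plus
\[
C\int\Phi'\Big(\frac{f_n^2}{f_m}+m|H_{nn}|+m\frac{|H_{n\xi}|^2}\omega\Big)+C\int m\frac{(\Phi'')^2}{\Phi'\,\omega}H_n^2 .
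\]
We have $f_n^2/f_m\le Cm^q$ and $(\Phi'')^2/(\Phi'\omega)\le k^2|\xi|^{k-2}\br\xi^{2-r}\le k^2(1+|\xi|)^{k-r}$. By (H1), the time integral of the last display is therefore at most $CY_k$.

At $t=0$ we have $|\int\rho\,\Phi|\le CB_{k+1}$, because $|\nabla m_0|\le Cm_0$. At $t=T$ we have $|\int\rho\,\Phi|=|\int m\,\Phi'\,\partial_{nn}\phi_T|\le C$. It remains to average over $n$. By homogeneity and compactness, for every matrix or row vector $U$, the mean of $(1+|n\cdot\xi|^k)|Un|^2$ over the unit sphere is at least $c(1+|\xi|)^k|U|^2$.
\end{proof}

\begin{proposition}\label{prop:mom}
For every $k\ge0$ we have $X_k+Y_k+B_k\le C$.
\end{proposition}
\begin{proof}
We may take $k\ge\max\{2,r\}$. Apply \eqref{mom} with $k+2$. By \eqref{dots},
\[
m|\dot G|\le C(1+|\xi|)^{k+1}\big(m(1+|\xi|)^r+m^q+mf_m|\nabla m|\big).
\]
Since $m^2f_m\le\Lambda(m+m^q)$, we obtain $B_{k+2}+Y_{k+2}\le C(1+Y_{k+1}+X_k^{1/2}Y_{k+2}^{1/2})$. Young's inequality and Lemma \ref{lem:X} turn this into
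\[
B_{k+2}+Y_{k+2}\le C(1+B_{k+1}+Y_{k+1})\le\tfrac12(B_{k+2}+Y_{k+2})+C(1+B_0+Y_0).
\]
Here $B_0=1$ and $Y_0\le C$. Lemma \ref{lem:X} then bounds $X_k$.
\end{proof}

\subsection{A barrier at the final time}
For $r<2$ the matrix $H_{\xi\xi}$ is singular at $\xi=0$, so a barrier has to be very flat at its critical points. Let $\varrho=\min\{r,2\}$, $a=\varrho/(\varrho-1)\ge2$, and
\[
b(s,y)=(s^a+|y|^a)^{2/a},\qquad s\ge0,\ y\in\R^d.
\]
This function is $2$-homogeneous and $C^2$ away from the origin. It satisfies $b\ge|y|^2=b(0,y)$, $\partial_sb\ge0$ and $\partial_sb(0,y)=0$. For $s>0$,
\begin{equation}\label{b}
|D_{s,y}b|\le C(s+|y|),\qquad|D^2_{s,y}b|\le C,\qquad|D_y^2b|\le Cs^{\varrho-2}|\nabla_yb|^{2-\varrho}.
\end{equation}
To check the last bound, put $\lambda=(s^a+|y|^a)^{2/a-1}$. Then $|\nabla_yb|=2\lambda|y|^{a-1}$ and $|D_y^2b|\le C\lambda|y|^{a-2}$, while $(a-1)(2-\varrho)=a-2$ and $\lambda^{\varrho-1}\le s^{\varrho-2}$.

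\begin{lemma}\label{lem:barrier}
We have $|\partial_t\phi(T,\cdot)|\le C$.
\end{lemma}
\begin{proof}
Lift $\phi$ to $\R^d$, set $s=T-t$ and fix $x_0$. There is a paraboloid $c_0+\Lambda|x-x_*|^2$, with $|c_0|\le C$, which touches $\phi_T$ from above at $x_0$. For $K,C_1\ge1$ let
\[
\Psi=c_0+\Lambda b(s,x-x_*)+K(s-C_1s^\varrho),\qquad0\le s\le s_0,
\]
where $s_0\le\min\{1,T\}$ is chosen so that $C_1\varrho s_0^{\varrho-1}\le1/2$. Note that $\phi-\Psi\le0$ at $s=0$ and that $\phi-\Psi\to-\infty$ as $|x|\to\infty$.

Suppose that $\phi-\Psi$ has a positive maximum at a point with $0<s<s_0$. There $|x-x_*|\le C$, because $\phi$ is bounded. Hence $|\xi|\le C$ and $|\partial_t\phi|\le CK$. By \eqref{fgrowth} and (H2), also $m^{q-1}+mf_m\le CK$. These constants do not depend on $K$ or $C_1$. Since $\xi=\Lambda\nabla_yb$ at this point, \eqref{b} gives $\omega|D^2_yb|\le Cs^{\varrho-2}$. So, by \eqref{ell},
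\[
-CK\le\cL\phi\le\cL\Psi\le K\big(C-C_1\varrho(\varrho-1)\big)s^{\varrho-2}.
\]
Fix $C_1$ so large that this is impossible. Then fix $K$ such that $c_0+Ks_0/2\ge\max\phi$, which gives $\phi\le\Psi$ at $s=s_0$. Thus $\phi\le\Psi$ throughout, with equality at $(T,x_0)$, and $-\partial_t\phi(T,x_0)\le K$. We used \eqref{ell} only through a bound on $|\cL\phi|$, so the same argument applies to $-\phi$.
\end{proof}

\subsection{The gradient bound}

\begin{proposition}\label{prop:lip}
We have $\|\phi\|_{W^{1,\infty}(Q)}+\|\alpha\|_\infty+\|m\|_\infty\le C$.
\end{proposition}
\begin{proof}
Let $z=H(x,\xi)$, $N=\max_{\overline Q}z$ and $\underline f=\min_xf(x,m_0(x))$. At $t=0$ we have $\partial_t\phi=z-f(x,m_0)$. By \eqref{mp} and Lemma \ref{lem:barrier},
\[
-C\le\partial_t\phi\le\max\{C,N-\underline f\}.
\]
Since $\alpha=z-\partial_t\phi$, it is enough to bound $N$. We may assume $N$ so large that the last maximum equals $N-\underline f$, that $z(T)\le N-1$, and that $|\xi|\ge cN^{1/r}\ge1$ wherever $z>N-1$.

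\emph{Step 1. Ellipticity near the maximum.} For $\delta<\Lambda^{-1}$ and all $x,y$, (H2) gives
\[
f(y,m_0(y))-f(x,\delta)\ge\frac{\Lambda^{1-q}-\delta^{q-1}}{\Lambda(q-1)}-\Lambda\sqrt d\,\delta^{q-1}.
\]
So there are $\delta,\eta\in(0,1)$, depending only on $d,q,\Lambda$, with $f(\cdot,\delta)\le\underline f-\eta$. On $S=\{z>N-\eta\}$ we have $\underline f-\eta<\alpha\le N+C$. Therefore
\[
\delta\le m\le CN^{1/(q-1)},\qquad cN^{1/r}\le|\xi|\le CN^{1/r}\qquad\text{on }S.
\]
It follows that $A^{\pm1}$, $H_{\xi\xi}^{\pm1}$, $H_x$, $H_\xi$, $H_{x\xi}$ and $\mathbf c_n$ are bounded on $S$ by $M=CN^\kappa\ge1$, with $\kappa=\kappa(r,q)$. Moreover, Proposition \ref{prop:mom} gives
\begin{equation}\label{small}
|S|\le C_kN^{-k/r}\qquad\text{for every }k.
\end{equation}

\emph{Step 2. Truncation.} Let $l\ge N-\eta$ and $\zeta=(z-l)_+\in[0,1]$. In \eqref{weakform} take $n$ to be the $i$-th coordinate vector and $\varphi=\zeta H_{\xi_i}$, and sum over $i$. Since $\sum_iH_{\xi_i}\bn\xi_i=\bn z-(0,H_x)$, we get
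\[
\iint A\bn\zeta\cdot\bn\zeta+\zeta\sum_{i,i'}H_{\xi_i\xi_{i'}}A\bn\xi_i\cdot\bn\xi_{i'}
\le CM^2\iint_{\{z>l\}}\big(1+|\bn\zeta|+\zeta|\bn\xi|\big)+CM\int\zeta(0).
\]
The integrand on the left is at least $M^{-1}|\bn\zeta|^2+M^{-2}\zeta|\bn\xi|^2$, and $\int\zeta(0)\le\iint|\partial_t\zeta|$. Young's inequality gives $\iint|\bn\zeta|^2\le CM^7|\{z>l\}|$. So Lemma \ref{lem:stamp} applies with $\Theta=CM^{7/2}$, and by \eqref{small}
\[
\eta\le CM^{7/2}|S|^{\frac1{d+1}}\le C_kN^{\frac{7\kappa}2-\frac k{r(d+1)}}.
\]
Choosing $k$ so that the exponent is negative bounds $N$.
\end{proof}

\section{Sobolev estimates up to the initial and final time}\label{sec:sob}

\subsection{Regularity in time}
We introduce the quantity
\[
\cK(\phi_T)=\int\br{\nabla\phi_T}^{3r-4}|D^2\phi_T|^2,
\]
where the integrand is taken to be $0$ wherever $D^2\phi_T=0$. Clearly $\cK(\phi_T)\le C$ if $r\ge4/3$. For a classical solution put
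\[
e=f_m(\partial_tm)^2+mH_{\xi\xi}\partial_t\xi\cdot\partial_t\xi,\qquad\sigma=1+f_m|\nabla m|^2+m\omega|D^2\phi|^2 .
\]
Since $|Dj|^2\le C\omega$ and $f_m\ge cm^{q-2}$, these two functions dominate the squares of the time and space derivatives in \eqref{main}, respectively. Proposition \ref{prop:mom} gives $\iint\sigma\le C$.

\begin{proposition}\label{prop:time}
Every classical solution satisfies
\[
\iint e\le C(1+\cK(\phi_T)),\qquad\int_0^{T-s}\!\!\int e\le Cs^{-1/2}\quad(0<s<T).
\]
\end{proposition}
\begin{proof}
By Proposition \ref{prop:lip}, the functions $\xi$, $v$, $m$, $mf_m$ and $P$ are bounded.

\emph{Step 1. The case $r\ge2$.} By \eqref{dots},
\begin{equation}\label{pointwise}
\partial_tm=-v\cdot\nabla m+m\tr(H_{\xi\xi}D^2\phi+H_{x\xi}),\qquad\partial_t\xi=-D^2\phi\,v+H_x-f_x-f_m\nabla m.
\end{equation}
If $r\ge2$, then $\omega\le C$, and \eqref{pointwise} gives $e\le C\sigma$. This proves both claims.

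From now on $r<2$. Then $\omega\ge c$, and \eqref{pointwise} only gives $m|D^2\phi|^2+m|\partial_t\xi|^2\le C\sigma$. Define
\[
I(t)=\int\partial_t\phi\,\partial_tm=\int mv\cdot\partial_t\xi=\int mv\cdot\nabla(H-\alpha).
\]
The version of \eqref{lin} for time derivatives shows that $I'=-\int e$. Also $|I|\le C\int\sigma^{1/2}$, so $\|I\|_{L^2(0,T)}\le C$.

\emph{Step 2. The initial time.} Let $h=H(x,\xi)-H(x,0)$. Let $\theta$ be smooth, with $\theta(m)=m$ for $m\ge\Lambda^{-1}$ and $\theta(m)=0$ for $m\le(2\Lambda)^{-1}$. Set $J(t)=\int\theta(m)v\cdot\nabla h$. The functions $H(\cdot,0)$ and $f(\cdot,m_0)$ are Lipschitz, so $|I(0)-J(0)|\le C$. We have
\[
J'=\int\partial_t(\theta(m)v)\cdot\nabla h-\dv(\theta(m)v)\,\partial_th .
\]
On $\{m\ge(2\Lambda)^{-1}\}$ both $m$ and $f_m$ are comparable to $1$. On that set we use $|\nabla h|\le C(|D^2\phi|+|\xi|)$ and $m\dv v=-\partial_tm-v\cdot\nabla m$ to find
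\begin{gather*}
|\partial_t(\theta(m)v)|\le C\omega^{1/2}e^{1/2},\qquad\omega^{1/2}|\nabla h|\le C\sigma^{1/2},\\
|\dv(\theta(m)v)|\le C(e+\sigma)^{1/2},\qquad|\partial_th|\le C\sigma^{1/2}.
\end{gather*}
Hence $|J|\le C\int\sigma^{1/2}$ and $|J'|\le C\int(e^{1/2}\sigma^{1/2}+\sigma)$. Let $E_1=\iint(T-t)e$. The identities
\[
TJ(0)=\int_0^T\big(J-(T-t)J'\big)\dd t,\qquad E_1=TI(0)-\int_0^TI\dd t
\]
give $|I(0)|\le C(1+E_1^{1/2})$ and $E_1\le C(1+|I(0)|)$. Thus $|I(0)|\le C$. Since $I$ is nonincreasing,
\[
\int_0^{T-s}\!\!\int e=I(0)-I(T-s)\le C+\frac1s\int_{T-s}^T|I|\dd t\le Cs^{-1/2}.
\]

\emph{Step 3. The final time.} Let $E=\iint e=I(0)-I(T)$, and set
\[
R=\br{\nabla\phi_T},\qquad\tilde v=H_\xi(x,0)-H_\xi(x,\nabla\phi_T).
\]
By (H1), $|\tilde v|\le CR^{r-1}$ and $|D\tilde v|\le C(1+R^{r-2}|D^2\phi_T|)$. At $t=T$ the functions $\nabla H$, $\nabla P-m\nabla\alpha$ and $\dv(v-\tilde v)$ are bounded. Consequently
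\[
E\le C+\int\tilde v\cdot\nabla P(T).
\]
Let $\tau(x)=c_*R(x)^r$, with $c_*$ so small that $\tau\le T$, and let $V(t,x)=\tilde v(x)\big(1-\frac{T-t}{\tau(x)}\big)_+$. Then $V(0)=0$ and $V(T)=\tilde v$, so
\[
\int\tilde v\cdot\nabla P(T)=\iint\partial_tV\cdot\nabla P-\partial_tP\,\dv V .
\]
In the layer $\{T-t<\tau\}$ we have $|\partial_tV|\le C/R$ and $|\dv V|\le C(1+R^{r-2}|D^2\phi_T|)$. In particular $\iint|\dv V|^2\le C(1+\cK(\phi_T))$. Since $|\partial_tP|\le Ce^{1/2}$, we arrive at
\begin{equation}\label{Pi}
E\le C+CE^{1/2}(1+\cK(\phi_T))^{1/2}+C\int\Pi,\qquad\Pi(x):=\frac1{R(x)}\int_{T-\tau(x)}^T|\nabla P(t,x)|\dd t.
\end{equation}

\emph{Step 4. The estimate of $\Pi$.} Fix $x$. Let $\cE=\int_0^Te(t,x)\dd t$ and $\Sigma=\int_0^T\sigma(t,x)\dd t$, and let $\bar m$ be the maximum of $m(\cdot,x)$ on $[T-\tau,T]$. In \eqref{P} we may write either $\nabla\alpha=H_x-\partial_t\xi-D^2\phi\,v$ or $\nabla\alpha=f_x+f_m\nabla m$. This gives two bounds:
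\begin{equation}\label{two}
|\nabla P|\le C+Cm^{1/2}\br\xi^{1-r/2}(e+\sigma)^{1/2},\qquad|\nabla P|\le C+C(\nu m+m^q)^{1/2}\sigma^{1/2}.
\end{equation}
Note also that $\tau/R\le C$.

Suppose first that $m\ge\bar m/2$ on $[T-\tau,T]$. Then $|\partial_t\br\xi^{r/2}|\le C(e/\bar m)^{1/2}$ on this interval. Integrating from $T$, where $\br\xi=R$, we get $\br\xi^{r/2}\le CR^{r/2}(1+\cE/\bar m)^{1/2}$. Therefore
\[
m^{1/2}\br\xi^{1-r/2}\le CR^{1-r/2}\,\bar m^{1-1/r}(\bar m+\cE)^{1/r-1/2}\le CR^{1-r/2}(1+\cE)^{1/r-1/2}.
\]
The first bound in \eqref{two} and the Cauchy--Schwarz inequality give
\[
\Pi\le C+CR^{-r/2}\tau^{1/2}(1+\cE)^{1/r-1/2}(\cE+\Sigma)^{1/2}\le C(1+\cE+\Sigma)^{1/r}.
\]

Otherwise $m(\cdot,x)$ takes all values between $\bar m/2$ and $\bar m$ on this interval, and
\[
(\tau\cE)^{1/2}\ge\int_{T-\tau}^T\sqrt{f_m}\,|\partial_tm|\dd t\ge\int_{\bar m/2}^{\bar m}\sqrt{f_m(x,y)}\dd y\ge c(\nu\bar m+\bar m^q)^{1/2}.
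\]
Now the second bound in \eqref{two} gives $\Pi\le C+C(\tau/R)(\cE\Sigma)^{1/2}\le C+C(\cE\Sigma)^{1/2}$.

Since $r>1$, in both cases $\Pi\le\delta\cE+C_\delta(1+\Sigma)$ for every $\delta>0$. Thus $\int\Pi\le\delta E+C_\delta$, and \eqref{Pi} completes the proof.
\end{proof}

The next lemma is an elementary relative of the estimates on roots of smooth functions in \cite{GG}.

\begin{lemma}\label{lem:K}
Let $r<4/3$ and $\beta_r<\beta<3$. Then $\cK(\phi_T)\le C(d,r,\beta,\|\phi_T\|_{C^\beta})$.
\end{lemma}
\begin{proof}
Put $p=4-3r\in(0,1)$ and $\gamma=\beta-2$. The condition $\beta>\beta_r$ reads $2-p-p/\gamma>0$. By Fubini's theorem it suffices to bound $\int_\T|g|^{-p}|g'|^2$, where $g\in C^{1,\gamma}(\T)$ is the restriction of some $\partial_i\phi_T$ to a coordinate circle.

Let $\lambda=2^{-k}\|\phi_T\|_{C^\beta}$ with $k\ge0$. The set $\{\lambda/2<|g'|\le\lambda\}$ is covered by at most $C\lambda^{-1/\gamma}$ intervals of length $c\lambda^{1/\gamma}$ on which $\lambda/4\le|g'|\le2\lambda$. On each of them $g$ is monotone, and its image has length at most $C\lambda^{1+1/\gamma}$. By a change of variables, such an interval contributes at most $C\lambda^{1+(1+1/\gamma)(1-p)}$. The total is $C\lambda^{2-p-p/\gamma}$, which is summable over $k$.
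\end{proof}

\subsection{From classical to weak solutions}\label{sec:limit}

\begin{proposition}\label{prop:exist}
For regular data, \eqref{mfg} has a classical solution.
\end{proposition}
\begin{proof}
We use the method of continuity, as in \cite{Mu1}. Since $\nu>0$, the map $f(x,\cdot)$ has a smooth inverse $\mathsf m(x,\cdot):\R\to(0,\infty)$. Substituting $m=\mathsf m(x,H-\partial_t\phi)$ turns \eqref{mfg} into an equation $\bn\cdot\mathbf a(x,\bn\phi)=0$, where $\mathbf a=(-m,mH_\xi)$ is smooth and has derivative $A>0$ with respect to $\bn\phi$. The condition at $t=0$ is of conormal type and the one at $t=T$ is of Dirichlet type.

Join the data by a line segment to $H=\br\xi^r$, $f=\nu\log m+m^{q-1}$, $m_0=1$, $\phi_T=0$. For these data $\phi=(1-\mu^r)(T-t)$ is a solution. Hypotheses (H1)--(H3) hold uniformly along the segment.

The linearized problem is $\bn\cdot(A\bn\psi)=g$, with conormal data at $t=0$ and Dirichlet data at $t=T$. It is uniquely solvable in $C^{2,\gamma}(\overline Q)$ by linear theory \cite[Chapter 6]{GT}, and $C^{2,\gamma}$ solutions of the nonlinear problem are smooth. So the set of parameters for which a classical solution exists is open.

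By Proposition \ref{prop:lip} these solutions are bounded in $C^1(\overline Q)$, so the equation is uniformly elliptic along them. For smooth, uniformly elliptic equations in divergence form with smooth Dirichlet or conormal data, a $C^1$ bound implies a $C^{1,\gamma}(\overline Q)$ bound for some $\gamma>0$ (\cite[Chapters IV and X]{LU}, \cite[Theorems 1 and 2]{Lie}). Schauder estimates then bound all derivatives. So the set is also closed.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:lip}]
\emph{Step 1. Approximation of the data.} Let $H^\e$ be the mollification of $H$ in $(x,\xi)$ at scale $\e$. The mollification of $\br\xi^{r-2}$ is comparable to $(\mu_\e^2+|\xi|^2)^{(r-2)/2}$, where $\mu_\e=\max\{\mu,\e\}$. This is clear if $\mu\ge\e$ or $|\xi|\ge2\e$. Otherwise it follows by scaling, because $r-2>-d$. So $H^\e$ satisfies (H1) with $\mu_\e$ and $C\Lambda$.

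Let $f^\e$ be the mollification of $f$ in the variables $(x,\log m)$, plus $\e\log m$. It satisfies (H2) with $\max\{\nu,\e\}$ and $C\Lambda$. Mollify $m_0$ and $\phi_T$ as well. Since $\mu_\e>0$, the scale for $\phi_T$ can be taken so small that $\cK(\phi_T^\e)$, computed with $\mu_\e$, is at most $C+\cK(\phi_T)$. Let $(\phi^\e,m^\e)$ be the classical solutions given by Proposition \ref{prop:exist}.

\emph{Step 2. Compactness.} We use Propositions \ref{prop:mom}, \ref{prop:lip} and \ref{prop:time}. Along a subsequence, $\phi^\e\to\phi$ uniformly and weakly-$*$ in $W^{1,\infty}$. Let $j^\e$ be the function $j$ built with $\mu_\e$. The functions $(m^\e)^{q/2}$ and $\theta_\delta(m^\e)j^\e(\nabla\phi^\e)$ are bounded in $H^1((0,T-s)\times\T^d)$ for all $s,\delta>0$. Hence we may assume that $m^\e\to m$ boundedly a.e. Since $j^\e\to j$ locally uniformly and $j$ is a homeomorphism, we may also assume that $\nabla\phi^\e\to\nabla\phi$ a.e.\ on $\{m>0\}$. This is enough to pass to the limit in the continuity equation.

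The functions $f^\e(x,m^\e)$ are uniformly bounded. They converge a.e.\ to $f(x,m)$ on $\{m>0\}$, and by monotonicity their upper limit on $\{m=0\}$ is at most $f(x,0^+)$. By convexity of $H$ we get $-\partial_t\phi+H(x,\nabla\phi)\le f(x,m)$ a.e., with equality on $\{m>0\}$. Also $\phi(T)=\phi_T$. Testing the continuity equation with the Lipschitz function $\phi$ gives \eqref{ibp}. So $(\phi,m)$ is a weak solution, and Theorem \ref{thm:lip} is proved.

\emph{Step 3. The estimates.} The bounds on $m^{q/2}$ follow by weak lower semicontinuity. Next, multiply $\bn(\theta_\delta(m^\e)j^\e(\nabla\phi^\e))$ by $(m^\e)^{1/2}\mathbf 1_{\{m^\e>\delta,\,m>\delta\}}$. The product converges weakly in $L^2((0,T-s)\times\T^d)$ to $\mathbf 1_{\{m>\delta\}}m^{1/2}\bn(j(\nabla\phi))$. Each of its components is dominated by the corresponding component of $(m^\e)^{1/2}\bn(j^\e(\nabla\phi^\e))$. Letting $\delta\to0$ gives the bounds on $j(\nabla\phi)$.

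We have proved the inequalities in (iii), and also \eqref{main} whenever $\cK(\phi_T)<\infty$. This gives (i) and, by Lemma \ref{lem:K}, (ii). Finally, by H\"older's inequality the integral of $|\partial_tm^{q/2}|^p$ over $\{s<T-t<2s\}$ is at most $Cs^{1-3p/4}$. For $p<4/3$ this is summable over dyadic $s$.
\end{proof}

\subsection{Rough couplings in the quadratic case}\label{sec:rough}
Under (H2$'$) we have no $L^\infty$ bounds. We replace them by a displacement convexity computation in the spirit of Gomes and Seneci \cite{GS}.

\begin{proof}[Proof of Theorem \ref{thm:rough}]
In Steps 1--3, $(\phi,m)$ is a classical solution, and the constants depend on $f$ only through (H2$'$). Set
\[
Z=\iint m^{2q-1},\qquad\cD=\iint m^q|D^2\phi|^2+|\nabla m^{q-1/2}|^2,\qquad S=1+X_2+\cD .
\]

\emph{Step 1. Moments.} In \eqref{mom} with $k=2$, replace $m\nabla\alpha$ by $\nabla P$ by means of \eqref{P}, and integrate by parts. Since $0\le P\le C(m+m^q)$,
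\[
Y_2\le C(1+Y_1)+C\iint(m+m^q)(|\xi|^2+|D^2\phi|)\le C\big(Y_2^{1/2}+Z^{1/2}Y_2^{1/2}+S^{1/2}\big).
\]
Hence $Y_2\le C(Z+S^{1/2})$.

Next choose $C_0$ so that $h=H+C_0$ is comparable to $(1+|\xi|)^2$. By \eqref{dots}, $\frac d{dt}\int mh^{3/2}=\frac32\int h^{1/2}v\cdot m\nabla\alpha$. Moreover $|\dv(h^{1/2}v)|\le C(1+|\xi|)(1+|\xi|+|D^2\phi|)$. The same integration by parts gives $B_3\le C(1+Y_2+Y_2^{1/2}S^{1/2})$.

\emph{Step 2. Displacement convexity.} The material derivative of $\dv v$ is $\dv\dot v-\tr((Dv)^2)$. Therefore
\[
-\frac d{dt}\int m^q\dv v=\int m^q\big(\tr((Dv)^2)+(q-1)(\dv v)^2\big)+q\,m^{q-1}\nabla m\cdot\dot v .
\]
We have $Dv=-H_{\xi\xi}D^2\phi-H_{\xi x}$ and $\tr((H_{\xi\xi}D^2\phi)^2)=|H_{\xi\xi}^{1/2}D^2\phi\,H_{\xi\xi}^{1/2}|^2$. It follows that $\tr((Dv)^2)\ge c|D^2\phi|^2-C(1+|\xi|)^2$. Also $\dot v=H_{\xi\xi}(f_m\nabla m+f_x-H_x)-H_{\xi x}v$, so that
\[
m^{q-1}\nabla m\cdot\dot v\ge c\,m^{2q-3}|\nabla m|^2-C\big(m^{2q-1}+m(1+|\xi|)^4\big).
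\]
At $t=0$ we have $|\int m^q\dv v|=|\int\nabla m_0^q\cdot v|\le CB_1$. At $t=T$ we have $|\int m^q\dv v|\le C\int m(T)^q$, and
\[
\int m(T)^q=\int m_0^q-(q-1)\iint m^q\dv v\le C(Y_2+S^{1/2}).
\]
Integration in time yields $\cD\le C(Y_2+B_3+Z+S^{1/2})$.

\emph{Step 3. Closing the estimate.} Lemma \ref{lem:X} gives $X_2\le C(1+Y_2+B_3)$. Together with Steps 1 and 2 and Young's inequality, this shows that $S\le C(1+Z)$. Since $\int m(t)=1$, the Gagliardo--Nirenberg inequality on each time slice gives $Z\le\delta\cD+C_\delta$ for every $\delta>0$. Hence $S+Y_2\le C$. The first identity in \eqref{pointwise} now implies
\[
\iint|\bn m^{q/2}|^2\le C(X_2+\cD+Y_2)\le C.
\]

\emph{Step 4. Weak solutions.} Let $f$ satisfy (H2$'$), and define $f^\e$ as in Section \ref{sec:limit}. It satisfies (H2$'$) uniformly in $\e$, and (H2) with a constant depending on $\e$. By Step 3 and the approximation of Section \ref{sec:limit}, the minimizer $(m^\e,w^\e)$ for the data $(H,f^\e,m_0,\phi_T)$ obeys $\|(m^\e)^{q/2}\|_{H^1(Q)}\le C$.

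The bounds on $f_x$ and $P$ give $|F^\e-F|\le C\e(1+m^q)$. So $(m^\e,w^\e)$ is a minimizing sequence for $\cB$. It is bounded in $L^q\times L^{2q/(q+1)}$, and $\cB$ is convex and lower semicontinuous. It therefore converges weakly to the unique minimizer $(m,w)$. By compactness $(m^\e)^{q/2}\to m^{q/2}$ in $L^2(Q)$, and the bound passes to the limit.
\end{proof}

\section{Sharpness: loss of time regularity for $r<4/3$}\label{sec:sharp}

A weak solution on $\T$ gives one on $\T^d$ depending only on $x_1$, so we take $d=1$. Let $1<r<4/3$, $H=|\xi|^r/r$, $f=m^{q-1}$ and $m_0=1$. For a final cost $g$, we denote by $(\phi^g,m^g)$ the Lipschitz solution of Theorem \ref{thm:lip}.

\begin{lemma}\label{lem:lower}
There is $\eta\in(0,1)$ such that $c\le m^g\le C$ whenever $\|g\|_{W^{2,\infty}}\le\eta$.
\end{lemma}
\begin{proof}
The limiting argument of Section \ref{sec:limit} also applies to the regular data $H^\e=((\e^2+\xi^2)^{r/2}-\e^r)/r\in[0,|\xi|^r]$ and $f^\e=m^{q-1}+\e\log m$, with $g$ mollified. It therefore suffices to prove that $-\partial_t\phi\ge1/2$ for the corresponding classical solutions, since then $f^\e(m)\ge1/2$.

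Testing \eqref{weakform} with $(\pm\xi-\eta)_+$ shows that $|\xi|\le\eta$. Hence $-\partial_t\phi\ge1-\eta^r$ at $t=0$. Given $x_0$, let $c_0-\eta(x-x_*)^2$ touch $g$ from below at $x_0$. With $s=T-t$, set
\[
\Psi=c_0-\eta\,b(s,x-x_*)+\tfrac s2+C_2\eta^{r-1}s^r\qquad\text{on }[0,T]\times\R .
\]
If $\phi-\Psi$ is negative somewhere, it attains its minimum at a point with $s>0$. Suppose $s<T$ there. Then \eqref{ell}, \eqref{b} and Proposition \ref{prop:lip} give
\[
0=\cL\phi\ge\cL\Psi\ge\big(C_2r(r-1)-C\big)\eta^{r-1}s^{r-2},
\]
which is false once $C_2$ is fixed large enough. If $s=T$, then $1-\eta^r\le\partial_s\phi\le\partial_s\Psi\le\frac12+C_2r(\eta T)^{r-1}$, which is false for small $\eta$. So $\phi\ge\Psi$, and $-\partial_t\phi(T,x_0)\ge1/2$. We conclude by \eqref{mp}.
\end{proof}

Let $\mathcal X=\{g:\|g\|_{W^{2,\infty}}\le\eta\}$ and $\cN(g)=\|\partial_tm^g\|_{L^2(Q)}\in[0,\infty]$. By Lemma \ref{lem:lower}, it suffices to find $g\in\mathcal X\cap C^\beta$ with $\cN(g)=\infty$.

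Take $g,\bar g\in\mathcal X$, with solutions $(\phi,m)$ and $(\bar\phi,\bar m)$. Put
\[
u=\phi-\bar\phi,\qquad\cM=\iint|m-\bar m|^2+|j(\xi)-j(\bar\xi)|^2 .
\]
Both Hamilton--Jacobi equations hold a.e. We test the difference of the continuity equations with $u$, as in the uniqueness proof of Lasry and Lions. With the inequality $H(\bar\xi)-H(\xi)-H'(\xi)(\bar\xi-\xi)\ge c|j(\xi)-j(\bar\xi)|^2$ and Lemma \ref{lem:lower}, this gives
\begin{equation}\label{stab}
\cM\le-C\int(g-\bar g)(m(T)-\bar m(T))\le C\|g-\bar g\|_\infty\|m(T)-\bar m(T)\|_{L^2}.
\end{equation}
In particular $g\mapsto m^g\in L^2(Q)$ is continuous for uniform convergence. So $\cN$ is lower semicontinuous on $\mathcal X$ for uniform convergence.

\begin{lemma}\label{lem:hump}
Let $\bar g$ be smooth, with $\|\bar g\|_{W^{2,\infty}}<\eta$, and suppose that it vanishes on an open interval $U\subset(0,1)$. Let $0\ne\chi\in C_c^\infty(U)$ and $2<\beta'<\beta_r$. Then the functions $g_\ell=\bar g+\ell^{\beta'}\chi(x)\cos(x/\ell)$ satisfy $\cN(g_\ell)\to\infty$ as $\ell\to0$.
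\end{lemma}
\begin{proof}
For small $\ell$ we have $g_\ell\in\mathcal X$. Suppose that $\cN(g_\ell)$ stays bounded along a sequence $\ell\to0$. Take $g=g_\ell$ and $\e=\ell^{\beta'}$. In this proof the constants may depend on everything except $\ell$ and the parameter $\tau$ below.

By Theorem \ref{thm:main}(ii) and Lemma \ref{lem:lower}, $\bar m$ and $j(\bar\xi)$ belong to $H^1(Q)$. Since $m(0)=\bar m(0)$, we have $\|m(T)-\bar m(T)\|_{L^2}^2\le2\cM^{1/2}(\cN(g)+\cN(\bar g))$. So \eqref{stab} gives
\begin{equation}\label{up}
\cM\le C\e^{4/3}.
\end{equation}
As $t\to T$, $\bar\xi(t)$ converges weakly-$*$ to $\bar g'$, while $j(\bar\xi(t))$ converges in $L^2$. Hence the trace of $j(\bar\xi)$ at $t=T$ is $j(\bar g')$, which vanishes on $U$. By Poincar\'e's inequality, $\int_{T-\tau}^T\int_U|j(\bar\xi)|^2\le C\tau^2$ for $0<\tau<T$. Since $|\xi|^r=|j(\xi)|^2$, it follows that
\[
\int_{T-\tau}^T\!\int_U|\partial_xu|^r\le C(\cM+\tau^2).
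\]
Subtracting the Hamilton--Jacobi equations gives $\iint|\partial_tu|^2\le C\cM$.

Let $\varphi=(\ell\chi\sin(x/\ell))'$. It is bounded, and $\int u(T)\varphi\ge c\e$ for small $\ell$. For a.e.\ $t$,
\[
\int u(T)\varphi=\int_t^T\!\!\int\partial_tu\,\varphi-\ell\int\partial_xu(t)\,\chi\sin(x/\ell).
\]
Averaging over $t\in(T-\tau,T)$ we obtain
\[
\e\le C(\tau\cM)^{1/2}+C\ell\Big(\frac{\cM}\tau+\tau\Big)^{1/r}.
\]
Choose $\tau=\kappa\e^{2/3}$ with $\kappa$ small and fixed. By \eqref{up} the first term is at most $\e/2$, so $\e\le C\ell\,\e^{2/(3r)}$. This says that $\ell^{\beta'/\beta_r-1}\le C$, which is false as $\ell\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $\beta'\in(\beta,\beta_r)$ and disjoint open intervals $U_k\subset(0,1)$, $k\ge1$. The perturbations in Lemma \ref{lem:hump} tend to $0$ in $C^\beta$, whose norm we take to dominate that of $W^{2,\infty}$.

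Starting from $g_0=0$, we construct smooth functions $g_k$ and radii $\delta_k>0$ by induction. By Lemma \ref{lem:hump} there is $g_k$ with $g_k-g_{k-1}\in C_c^\infty(U_k)$ such that
\[
\cN(g_k)>k,\qquad\|g_k-g_{k-1}\|_{C^\beta}\le2^{-k}\min\{\eta,\delta_1,\dots,\delta_{k-1}\}.
\]
By lower semicontinuity there is $\delta_k>0$ such that $\cN(g)>k$ for all $g\in\mathcal X$ with $\|g-g_k\|_\infty\le\delta_k$. The limit $\phi_T=\lim g_k$ lies in $\mathcal X\cap C^\beta$ and satisfies $\|\phi_T-g_k\|_\infty\le\delta_k$ for every $k$. Hence $\cN(\phi_T)=\infty$.
\end{proof}

\end{document}
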